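\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\cR}{\mathcal R}

\title{The Grone--Merris--Bai Theorem in Higher Dimensions\\ up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duval and Reiner~(2002) conjectured that the Grone--Merris inequality, later
proved for graphs by Bai~(2011), holds for every $r$-dimensional simplicial
complex $X$, namely that $\sum_{i=1}^k\lambda_i(X)\le\sum_{i=1}^k d_i^*(X)$.
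Here $\lambda_1\ge\lambda_2\ge\cdots$ are the up-Laplacian eigenvalues and
$d_1^*\ge d_2^*\ge\cdots$ is the conjugate of the vertex degree sequence.
Huang~(2026) and Zhang, Song and Fan~(2026) found counterexamples.
We prove that the conjecture is correct up to an additive constant per
eigenvalue: for every $X$ and every $k$,
\[
\sum_{i=1}^k\lambda_i(X)\le\sum_{i=1}^k\bigl(d_i^*(X)+r\bigr).
\]
The error term has the right order in $k$. For every $r\ge3$ and every large
$k$, some complex exceeds the Duval--Reiner bound by at least $ck$, where
$c>0$ is an absolute constant.
We also estimate the difference between the two sides from above and from below
by a purely combinatorial quantity. This gives, in every dimension, an
approximate description of the pairs $(X,k)$ for which the bound is attained or
violated.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set of $n$ vertices and let $r\ge1$.
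We identify an $r$-dimensional simplicial complex on $V$ with the nonempty
family $X\subseteq\binom V{r+1}$ of its $r$-dimensional faces, which we call
\emph{facets}. No other faces affect the quantities studied here.
A \emph{ridge} is an $r$-element subset of a facet.
The \emph{up-Laplacian} of $X$ is $L(X)=BB\tp$, where $B$ is the signed boundary
matrix, with rows indexed by the $r$-element subsets of $V$ and columns indexed
by the facets. We list its eigenvalues as
\[
\lambda_1(X)\ge\lambda_2(X)\ge\cdots\ge0
\]
and extend the list by zeros.
The degree $d_X(v)$ of a vertex is the number of facets containing it, and the
\emph{conjugate degree sequence} is given by
\[
d_i^*(X)=|\{v\in V:d_X(v)\ge i\}|,\qquad i\ge1.
\]
For $k\ge1$ put
\[
s_k(X)=\sum_{i=1}^k\lambda_i(X),\qquad
D_k(X)=\sum_{i=1}^k d_i^*(X)=\sum_{v\in V}\min\{d_X(v),k\}.
\]
We omit $X$ from the notation when it is clear.
If $r=1$, then $X$ is a graph and $L(X)$ is its usual Laplacian matrix.
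In this case Bai proved the following conjecture of Grone and Merris.

\begin{theorem}[\cite{GM1994,Bai2011}]\label{thm:GMB}
For every graph $G$ and every $k\ge1$, we have $s_k(G)\le D_k(G)$.
\end{theorem}

Kothari and Tudose~\cite{KT2026} derived Brouwer's Laplacian conjecture from
Theorem~\ref{thm:GMB}. Cai, Chen, Yang and Zhang~\cite{CCYZ2026} then determined
all pairs $(G,k)$ for which Theorem~\ref{thm:GMB} is an equality. These graphs
arise from threshold graphs by modifying one block.

The higher-dimensional analogues of threshold graphs are the shifted complexes.
Duval and Reiner~\cite{DR2002} proved that $\lambda_i=d_i^*$ for every $i$ when
$X$ is shifted, and they proposed the following extension of the Grone--Merris
inequality.

\begin{conjecture}[\cite{DR2002}]\label{conj:DR}
For every complex $X$ and every $k\ge1$,
\begin{equation}\label{DR}
s_k(X)\le D_k(X).
\end{equation}
\end{conjecture}

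They verified the case $k=1$. Lew~\cite{Lew2025} proved~\eqref{DR} for
$(r+1)$-partite complexes, and Huang~\cite{Huang2026} proved it for $k\le4$ and
classified the equality cases for $k=2,3,4$.
Gupta~\cite{Gupta2026} showed that only shifted complexes give equality for all
$k$ at once.
However, Huang~\cite{Huang2026} and Zhang, Song and Fan~\cite{ZSF2026} showed
that Conjecture~\ref{conj:DR} is false in every dimension $r\ge2$.

Two general upper bounds on $s_k$ are available, both in terms of the degrees of
ridges. Lew~\cite{Lew2025} bounded $s_k$ by the sum of the $(r+1)k$ largest ridge
degrees. Zhang, Song and Fan~\cite{ZSF2026} proved that the spectrum is majorized
by the conjugate of the ridge degree sequence; see~\cite{HanLu2026} for the
equality cases.
These bounds can be far from $D_k$. For the complete complex with $r\ge2$ fixed
and $k=n$, we have $s_k=D_k=nk$, while both bounds are at least $(r+1-o(1))nk$.

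This leaves the question behind Conjecture~\ref{conj:DR} unanswered: how closely
do the vertex degrees control the Laplacian spectrum of a complex?
We show that they control it up to a shift of the eigenvalues that depends only
on the dimension.
The results, stated in full in Theorems~\ref{mainthm} and~\ref{thm:gap}, are as
follows.
\begin{itemize}
\item \textbf{Upper bound.}
Every $r$-dimensional complex satisfies $s_k\le D_k+rk$ for all $k$.
The error per eigenvalue is independent of the number of vertices, the number of
facets and the degrees.
\item \textbf{Optimality.}
For every $r\ge3$ and every large $k$, some complex satisfies $s_k\ge D_k+ck$,
where $c>0$ is absolute. Hence, for each fixed $r\ge3$, the largest possible
value of $s_k-D_k$ is $\Theta(k)$.
\item \textbf{Approximate equality cases.}
The difference $D_k-s_k$ equals an explicit count $\Delta_k$ of misplaced
incidences, up to an error $O(rg+\sqrt{rg\Delta_k})$, where $g$ is the number of
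ridges. In particular, \eqref{DR} holds strictly whenever $\Delta_k>rg$.
\end{itemize}

As in~\cite{KT2026}, we write $s_k$ as a trace against an orthogonal projection.
As in~\cite{KT2026,Huang2026}, we separate the vertices of large degree from the
others, and we split the boundary matrix accordingly.
The part belonging to the vertices of large degree is controlled by a standard
anticommutation relation.
The new ingredient is a trace inequality for the other part.
It says that deleting nonzero entries from a boundary matrix lowers the sum of
the $k$ largest squared singular values by at most one per deleted entry, plus
$rk$ in total.
The proof of the upper bound is short and does not use Theorem~\ref{thm:GMB}.
The optimality statement is obtained by amplifying a single counterexample
from~\cite{Huang2026,ZSF2026}.

Section~\ref{sec:prelim} fixes notation and records the basic facts on boundary
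operators and projections.
Section~\ref{sec:join} computes the spectrum of the joins used in the lower bound.
Section~\ref{sec:trace} proves the trace inequality.
Section~\ref{sec:reduction} turns it into estimates for $s_k-D_k$, and
Section~\ref{sec:main} contains the main theorems and their proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $y_+=\max\{y,0\}$. For symmetric matrices, $M\preceq M'$ means that
$M'-M$ is positive semidefinite.
The set of ridges of $X$ is denoted by $\cR$, and $g=|\cR|$.
The degree $d(\rho)$ of a ridge is the number of facets containing it, and it is
the diagonal entry of $L(X)$ at $\rho$.

We use Fan's maximum principle~\cite{Fan1949}: the sum of the $k$ largest
eigenvalues of a real symmetric matrix $M$ is the maximum of $\tr(PM)$ over all
orthogonal projections $P$ of rank $k$.

\subsection{Boundary operators and projections}

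Fix a linear order on $V$. Consider the Euclidean space with orthonormal basis
$\{e_\sigma:\sigma\subseteq V\}$, and let $C_j$ be the span of the $e_\sigma$
with $|\sigma|=j$.

\begin{definition}\label{def:boundary}
For $v\in V$, let
\[
\iota_ve_\sigma=
\begin{cases}
(-1)^{|\{u\in\sigma\,:\,u<v\}|}\,e_{\sigma\setminus\{v\}},&v\in\sigma,\\
0,&v\notin\sigma.
\end{cases}
\]
For $T\subseteq V$, put $\partial_T=\sum_{v\in T}\iota_v$.
The \emph{boundary operator} is $\partial=\partial_V$.
\end{definition}

These are the contraction operators of the exterior algebra. They satisfy
\[
\iota_u\iota_v+\iota_v\iota_u=0,\qquad
\iota_u\iota_v\tp+\iota_v\tp\iota_u=\delta_{uv}I.
\]
Summing over $u$ and $v$ gives $\partial^2=0$ and
\begin{equation}\label{eq:cartan}
\partial_T\partial_T\tp+\partial_T\tp\partial_T=|T|\,I,\qquad
\partial_T\partial\tp+\partial\tp\partial_T=|T|\,I.
\end{equation}
Let $W$ be the orthogonal projection onto the span of $\{e_\tau:\tau\in X\}$.
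The columns of $B$ are the vectors $\partial e_\tau$ with $\tau\in X$, so
\[
L=L(X)=\partial W\partial\tp\qquad\text{on }C_r.
\]

\begin{lemma}\label{lem:top}
If $k\ge\rank L$, then $s_k=D_k=(r+1)|X|$.
If $1\le k\le\rank L$, then there is an orthogonal projection $P$ of rank $k$ on
$C_r$ such that $\tr(PL)=s_k$, $\partial P=0$, and $Pe_\rho=0$ for every
$r$-element set $\rho\notin\cR$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. Among the vectors $\partial e_\tau$ with $v\in\tau\in X$, the
coordinate $\tau\setminus\{v\}$ is nonzero only in $\partial e_\tau$.
These vectors are therefore linearly independent, and $d_X(v)\le\rank L$.
Thus for $k\ge\rank L$ we have $D_k=\sum_v d_X(v)=(r+1)|X|=\tr L=s_k$.

If $k\le\rank L$, let $P$ project onto the span of orthonormal eigenvectors for
$\lambda_1,\ldots,\lambda_k$. These eigenvalues are positive, so the image of $P$
lies in the span of the vectors $\partial e_\tau$ with $\tau\in X$.
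Each of these vectors is supported on $\cR$ and is annihilated by $\partial$.
\end{proof}

\begin{lemma}\label{lem:row}
Let $P$ be an orthogonal projection with diagonal entries $x_\rho=P_{\rho\rho}$,
and let $Z$ be a real matrix of the same size, not necessarily symmetric.
Then $0\le x_\rho\le1$ for all $\rho$, and
\[
\tr(PZ)\le\sum_\rho Z_{\rho\rho}\,x_\rho
+\sum_\rho\Bigl(x_\rho(1-x_\rho)\sum_{\sigma\ne\rho}Z_{\rho\sigma}^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The diagonal entries of the identity $P^2=P$ give
$\sum_{\sigma\ne\rho}P_{\rho\sigma}^2=x_\rho(1-x_\rho)$.
In particular $0\le x_\rho\le 1$.
Since $\tr(PZ)=\sum_{\rho,\sigma}Z_{\rho\sigma}P_{\rho\sigma}$, it remains to
apply the Cauchy--Schwarz inequality to the off-diagonal part of each row.
\end{proof}

\subsection{Counterexamples to the Duval--Reiner conjecture}

We need only the existence of one two-dimensional counterexample.

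\begin{theorem}[\cite{Huang2026,ZSF2026}]\label{thm:seed}
There exist a $2$-dimensional complex $Y$ and an integer $\ell\ge1$ such that
$s_\ell(Y)>D_\ell(Y)$.
\end{theorem}

This result is used only in Section~\ref{sec:lower}.

\section{Laplacian Spectrum of Joins and Cones}\label{sec:join}

Let $Y$ be a complex on $V$, and let $U$ be a set of $N\ge1$ new vertices. Put
\[
Y*U=\{\tau\cup\{u\}:\tau\in Y,\ u\in U\}.
\]
This complex has dimension one larger than that of $Y$.
For $N=1$ it is the \emph{cone} over $Y$.
The following is a special case of the standard formula for the spectrum of a
join; see~\cite{DR2002}.

\begin{proposition}\label{prop:join}
Let $f=|Y|$. Up to zeros, the spectrum of $L(Y*U)$ consists of the numbers
$\lambda_i(Y)+N$, each taken once, and the numbers $\lambda_i(Y)$, each taken
$N-1$ times, where $1\le i\le f$.
In $Y*U$, a vertex $v\in V$ has degree $Nd_Y(v)$, and each vertex of $U$ has
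degree $f$.
\end{proposition}

\begin{proof}
Place the vertices of $U$ after those of $V$ in the linear order.
Let $M$ be the Gram matrix of the vectors $\partial e_\tau$ with $\tau\in Y$.
Its eigenvalues are $\lambda_1(Y),\ldots,\lambda_f(Y)$.
The vector $\partial e_{\tau\cup\{u\}}$ is the sum of $(-1)^{|\tau|}e_\tau$ and
the vector obtained from $\partial e_\tau$ by adjoining $u$ to every set. Hence
\[
\langle\partial e_{\tau\cup\{u\}},\partial e_{\tau'\cup\{u'\}}\rangle
=M_{\tau\tau'}\,\delta_{uu'}+\delta_{\tau\tau'}.
\]
The Gram matrix for $Y*U$ is therefore $M\otimes I_N+I_f\otimes J_N$, where $J_N$
is the all-ones matrix. It has the listed eigenvalues, and its nonzero
eigenvalues are those of $L(Y*U)$.
The degrees are immediate from the definition.
\end{proof}

\begin{remark}\label{rem:cone}
If $k\le|Y|$, then passing from $Y$ to its cone increases both $s_k$ and $D_k$ by
exactly $k$, and it preserves the number of facets.
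If $s_k(Y)>D_k(Y)$, then $k<\rank L(Y)\le|Y|$ by Lemma~\ref{lem:top}.
So a violation of~\eqref{DR} passes to all higher dimensions with the same index
and the same value of $s_k-D_k$.
\end{remark}

\section{A Trace Inequality for Deleting Incidences}\label{sec:trace}

The inequality of this section uses only the pattern of nonzero entries of a
boundary matrix, so we state it for general matrices.

\begin{theorem}\label{thm:trace}
Let $B$ be a matrix with entries in $\{0,1,-1\}$ such that
\begin{enumerate}
\item[(a)] every column has at most $r+1$ nonzero entries;
\item[(b)] for any two distinct rows, there is at most one column in which both
are nonzero.
\end{enumerate}
Write $B=B_1+B_2$, where $B_2$ consists of an arbitrary set of nonzero entries of
$B$ and $B_1$ consists of the remaining ones.
Let $b_\rho$ be the number of nonzero entries in row $\rho$ of $B_2$.
Let $P$ be an orthogonal projection of rank $k$ with diagonal entries $x_\rho$,
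and put $h=\sum_\rho b_\rho(1-x_\rho)$. Then
\begin{equation}\label{eq:trace}
\tr(PBB\tp)\le\tr(PB_1B_1\tp)+\sum_\rho b_\rho+rk-\bigl(\sqrt h-\sqrt{rk}\,\bigr)^2.
\end{equation}
\end{theorem}

\begin{proof}
Set $Z=B_2(B_2+2B_1)\tp$. Since $P$ is symmetric, we have
$\tr(PB_1B_2\tp)=\tr(PB_2B_1\tp)$, and so
\[
\tr(PBB\tp)-\tr(PB_1B_1\tp)=\tr(PZ).
\]

\medskip\noindent\textit{The rows of $Z$.}
We have
\[
Z_{\rho\sigma}=\sum_\tau (B_2)_{\rho\tau}\,(B_2+2B_1)_{\sigma\tau}.
\]
The matrices $B_1$ and $B_2$ have disjoint supports, so $Z_{\rho\rho}=b_\rho$.
If $\sigma\ne\rho$, then by~(b) the sum has at most one nonzero term, and hence
$|Z_{\rho\sigma}|\le2$.
Such a term must come from one of the $b_\rho$ columns in which row $\rho$ of
$B_2$ is nonzero. By~(a), each of these columns is nonzero in at most $r$ other
rows. Therefore
\[
\sum_{\sigma\ne\rho}Z_{\rho\sigma}^2\le4rb_\rho.
\]

\medskip\noindent\textit{The trace.}
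By Lemma~\ref{lem:row}, the Cauchy--Schwarz inequality and $\sum_\rho x_\rho=k$,
\begin{align*}
\tr(PZ)
&\le\sum_\rho b_\rho x_\rho+2\sum_\rho\sqrt{rx_\rho}\,\sqrt{b_\rho(1-x_\rho)}\\
&\le\sum_\rho b_\rho-h+2\sqrt{rkh}\\
&=\sum_\rho b_\rho+rk-\bigl(\sqrt h-\sqrt{rk}\,\bigr)^2.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:sparse}
Theorem~\ref{thm:trace} also gives a sharp bound for sparse graphs.
Suppose that $G$ has $m$ edges and admits an orientation with all out-degrees at
most $p$, where $p\ge1$.
Let $B_2$ consist of the entries of the incidence matrix at the heads of the
edges. Then $B_1B_1\tp$ is the diagonal matrix of out-degrees, and
\eqref{eq:trace} gives
\begin{equation}\label{eq:sparse}
s_k(G)\le m+(p+1)k.
\end{equation}
For example, every planar graph satisfies $s_k\le m+4k$.
Earlier bounds of this type appear in~\cite{HMT2010} for trees, and
in~\cite{Lew2026} through decompositions into star forests.

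For $k\ge2p+1$, the term $(p+1)k$ in~\eqref{eq:sparse} cannot be lowered.
Take a $2p$-regular graph $H$ on $k$ vertices with an Eulerian orientation.
Attach $N$ leaves to each vertex, and direct the new edges away from the leaves.
For every Laplacian eigenvalue $\mu$ of $H$, the resulting graph has as an
eigenvalue the larger root of $z^2-(\mu+N+1)z+\mu$, which is $\mu+N+1-O(1/N)$.
These $k$ eigenvalues have sum $2pk+Nk+k-o(1)$ as $N\to\infty$, while $m=pk+Nk$.
In particular, the term $rk$ in~\eqref{eq:trace} is best possible for $r=1$.
\end{remark}

\section{Reduction of the Duval--Reiner Inequality}\label{sec:reduction}

Fix an $r$-dimensional complex $X$ and an index $k$ with $1\le k\le\rank L$. Put
\[
T=\{v\in V:d_X(v)\ge k\},\qquad S=V\setminus T,\qquad t=|T|=d_k^*.
\]
For a ridge $\rho$, define
\begin{align*}
a_\rho&=|\{v\in T\setminus\rho:\rho\cup\{v\}\notin X\}|,\\
b_\rho&=|\{v\in S\setminus\rho:\rho\cup\{v\}\in X\}|.
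\end{align*}
Thus $a_\rho$ counts the missing extensions of $\rho$ by a vertex of large
degree, and $b_\rho$ counts its extensions by a vertex of small degree.
Double counting gives $\sum_{\rho\in\cR} b_\rho=\sum_{v\in S}d_X(v)$. Hence
\begin{equation}\label{eq:Dk}
D_k=kt+\sum_{\rho\in\cR}b_\rho,\qquad
d(\rho)=|T\setminus\rho|-a_\rho+b_\rho.
\end{equation}

\begin{definition}\label{def:defect}
With $R$ ranging over the $k$-element subsets of $\cR$, set
\[
\beta_k=\min_R\sum_{\rho\in\cR\setminus R}b_\rho,\qquad
\Delta_k=\min_R\Bigl(\sum_{\rho\in R}a_\rho+\sum_{\rho\in\cR\setminus R}b_\rho\Bigr).
\]
\end{definition}

Such subsets exist because $k\le\rank L\le g$.
The \emph{defect} $\Delta_k$ vanishes exactly when there are $k$ ridges, each
forming a facet with every vertex of $T$ outside it, such that no other ridge
extends to a facet by a vertex of $S$.
In general, $\Delta_k$ is the least number of pairs $(\rho,v)$ that violate this
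pattern.

\begin{proposition}\label{prop:reduction}
Let $P$ be as in Lemma~\ref{lem:top}, let $x_\rho=P_{\rho\rho}$, and put
\[
h=\sum_{\rho\in\cR}b_\rho(1-x_\rho),\qquad E=h+\sum_{\rho\in\cR}a_\rho x_\rho.
\]
Then:
\begin{enumerate}
\item[(i)] $h\ge\beta_k$ and $E\ge\Delta_k$;
\item[(ii)] $s_k\le D_k+rk-\bigl(\sqrt h-\sqrt{rk}\,\bigr)^2$;
\item[(iii)] $s_k\le D_k+\frac14rg-\bigl(\sqrt E-\frac12\sqrt{rg}\,\bigr)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Part (i).}
The vector $(x_\rho)_{\rho\in\cR}$ has entries in $[0,1]$ and sum $k$.
It is therefore a convex combination of indicator vectors of $k$-element subsets
of $\cR$. Both $h$ and $E$ are affine functions of this vector, so~(i) follows
from Definition~\ref{def:defect}.

\medskip\noindent\textit{Part (ii).}
Every column of the boundary matrix $B$ has $r+1$ nonzero entries, and two
distinct $r$-element sets lie in at most one facet.
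Thus Theorem~\ref{thm:trace} applies to $B$.
Let $B_1$ and $B_2$ have columns $\partial_Te_\tau$ and $\partial_Se_\tau$,
respectively, where $\tau\in X$.
In other words, the entry of $B$ at $(\rho,\tau)$ is placed in $B_2$ exactly when
the vertex of $\tau\setminus\rho$ lies in $S$.
Row $\rho$ of $B_2$ then has $b_\rho$ nonzero entries if $\rho\in\cR$, and none
otherwise.
By the first identity in~\eqref{eq:cartan}, on $C_r$ we have
\[
B_1B_1\tp=\partial_TW\partial_T\tp\preceq\partial_T\partial_T\tp\preceq tI.
\]
Hence $\tr(PB_1B_1\tp)\le kt$. Substituting this in~\eqref{eq:trace} and
using~\eqref{eq:Dk} proves~(ii).

\medskip\noindent\textit{Part (iii).}
On $C_r$, write
\[
L=\partial_T\partial\tp+Z,\qquad
Z=\partial_SW\partial\tp-\partial_T(I-W)\partial\tp.
\]
Since $\partial P=0$, we have $P\partial\tp=0$.
The second identity in~\eqref{eq:cartan} then gives
$\tr(P\partial_T\partial\tp)=kt$. Therefore $s_k=kt+\tr(PZ)$.

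Let $\rho\in\cR$. Row $\rho$ of $Z$ is a sum of $a_\rho+b_\rho$ vectors
$\pm(\partial e_{\rho\cup\{v\}})\tp$, one for each vertex $v$ counted by $a_\rho$
or by $b_\rho$.
The coordinate at $\rho$ of such a summand is $1$ if $v\in S$, and it is $-1$ if
$v\in T$.
Its other $r$ nonzero coordinates are $\pm1$, and they lie at subsets of
$\rho\cup\{v\}$ that contain $v$. These positions are different for different
$v$. Consequently,
\[
Z_{\rho\rho}=b_\rho-a_\rho,\qquad
\sum_{\sigma\ne\rho}Z_{\rho\sigma}^2=r(a_\rho+b_\rho).
\]
Rows outside $\cR$ have $x_\rho=0$ and contribute nothing in
Lemma~\ref{lem:row}. Thus
\[
s_k\le kt+\sum_{\rho\in\cR}(b_\rho-a_\rho)x_\rho
+\sum_{\rho\in\cR}\sqrt{r(a_\rho+b_\rho)x_\rho(1-x_\rho)}.
\]
By~\eqref{eq:Dk}, the first two terms on the right add up to $D_k-E$. Moreover,
\[
(a_\rho+b_\rho)x_\rho(1-x_\rho)\le a_\rho x_\rho+b_\rho(1-x_\rho).
\]
So the last sum is at most $\sqrt{rgE}$ by the Cauchy--Schwarz inequality.
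We obtain $s_k\le D_k-E+\sqrt{rgE}$, which is~(iii).
\end{proof}

\section{The Error in the Duval--Reiner Inequality}\label{sec:main}

\subsection{Statement of the main theorems}

\begin{theorem}[The Duval--Reiner inequality up to an additive constant]\label{mainthm}
\leavevmode

\medskip\noindent\textbf{Upper bound.}
For every $r\ge1$, every $r$-dimensional complex $X$ and every $k\ge1$,
\begin{equation}\label{eq:main}
\sum_{i=1}^k\lambda_i(X)\le\sum_{i=1}^k d_i^*(X)+rk.
\end{equation}

\medskip\noindent\textbf{Optimality.}
There are absolute constants $c>0$ and $k_0$ such that, for every $r\ge3$ and
every $k\ge k_0$, some $r$-dimensional complex $X$ satisfies
\begin{equation}\label{eq:lower}
\sum_{i=1}^k\lambda_i(X)\ge\sum_{i=1}^k d_i^*(X)+ck.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:consequences}
Let $X$ be an $r$-dimensional complex with maximum vertex degree $d$.
\begin{enumerate}
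\item[(i)] The spectrum of $L(X)$ is weakly majorized by
$(d_1^*+r,\ldots,d_d^*+r,0,0,\ldots)$.
Hence $\sum_i\varphi(\lambda_i)\le\sum_{i=1}^d\varphi(d_i^*+r)$ for every
increasing convex function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$.
\item[(ii)] $s_k\le(1+r/d_k^*)\,D_k$ for $1\le k\le d$.
\item[(iii)] $s_k<2D_k$ for every $k\ge1$.
\end{enumerate}
\end{corollary}

The second theorem describes when~\eqref{DR} is nearly tight.
By Lemma~\ref{lem:top}, only the indices $k\le\rank L$ need to be considered.

\begin{theorem}[Approximate equality cases]\label{thm:gap}
Let $X$ be an $r$-dimensional complex with $g$ ridges, and let
$1\le k\le\rank L(X)$. Then
\begin{equation}\label{eq:beta}
D_k-s_k\ge\bigl(\sqrt{\beta_k}-\sqrt{rk}\,\bigr)_+^2-rk
\end{equation}
and
\begin{equation}\label{eq:gap}
\Bigl(\sqrt{\Delta_k}-\tfrac12\sqrt{rg}\,\Bigr)_+^2-\tfrac14rg
\;\le\;D_k-s_k\;\le\;\Delta_k+rk.
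\end{equation}
In particular, if~\eqref{DR} is an equality or fails at $(X,k)$, then
\[
\beta_k\le4rk\qquad\text{and}\qquad\Delta_k\le rg.
\]
Conversely, if $\Delta_k\le rg$, then $|D_k-s_k|\le r(g+k)$.
\end{theorem}

\subsection{Proof of the upper bound}

If $k\ge\rank L$, then $s_k=D_k$ by Lemma~\ref{lem:top}.
If $k\le\rank L$, then~\eqref{eq:main} follows from
Proposition~\ref{prop:reduction}(ii) by discarding the square.
This proves the first half of Theorem~\ref{mainthm}.

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
For $k\le d$, the partial sum inequalities in~(i) are~\eqref{eq:main}.
For $k>d$, they follow from $s_k\le\tr L=D_d$.
The statement about $\varphi$ is a standard consequence of weak
majorization~\cite{MOA2011}.
Part~(ii) follows from~\eqref{eq:main} and $D_k\ge kd_k^*$.

For~(iii), suppose first that $k\le|X|$, and choose any $k$ facets.
Every vertex $v$ lies in at most $\min\{d_X(v),k\}$ of them, so $D_k\ge(r+1)k>rk$.
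Now apply~\eqref{eq:main}.
If $k>|X|$, then $s_k=D_k>0$ by Lemma~\ref{lem:top}.
\end{proof}

\subsection{Proof of optimality}\label{sec:lower}

Fix $Y$ and $\ell$ as in Theorem~\ref{thm:seed}, and put
\[
f=|Y|,\qquad \delta=s_\ell(Y)-D_\ell(Y)>0.
\]
By Remark~\ref{rem:cone}, we have $\ell<f$.
Let $T_0$ be the set of vertices of $Y$ of degree at least $\ell$, and put
\[
t_0=|T_0|,\qquad \Sigma=\sum_{v\notin T_0}d_Y(v)\le3f.
\]
Then $s_\ell(Y)=\ell t_0+\Sigma+\delta$.

Given $k\ge f$, let $N=1+\lfloor(k-f)/\ell\rfloor$, so that
\begin{equation}\label{eq:N}
f+(N-1)\ell\le k<f+N\ell.
\end{equation}
Consider the $3$-dimensional complex $X=Y*U$ with $|U|=N$.

\medskip\noindent\textit{Spectral side.}
In the spectrum given by Proposition~\ref{prop:join}, select the $f$ eigenvalues
$\lambda_i(Y)+N$, together with $N-1$ copies of each of
$\lambda_1(Y),\ldots,\lambda_\ell(Y)$.
By~\eqref{eq:N}, we have selected at most $k$ eigenvalues.
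All eigenvalues are nonnegative and $\tr L(Y)=3f$, so
\[
s_k(X)\ge3f+Nf+(N-1)(\ell t_0+\Sigma+\delta).
\]

\medskip\noindent\textit{Degree side.}
Bound $\min\{d_X(v),k\}$ by $k$ for $v\in T_0$, and by $d_X(v)$ for every other
vertex. By Proposition~\ref{prop:join},
\[
D_k(X)\le kt_0+N\Sigma+Nf.
\]

\medskip
Subtracting, and using $\Sigma\le3f$ and~\eqref{eq:N}, we obtain
\begin{align*}
s_k(X)-D_k(X)
&\ge(3f-\Sigma)+(N-1)\delta-t_0\bigl(k-(N-1)\ell\bigr)\\
&\ge\frac{k-f-\ell}{\ell}\,\delta-t_0(f+\ell)\\
&=\frac\delta\ell\,k-(f+\ell)\Bigl(\frac\delta\ell+t_0\Bigr).
\end{align*}
Put $c=\delta/(2\ell)$ and $k_0=2(f+\ell)(1+\ell t_0/\delta)$.
These constants depend only on the fixed pair $(Y,\ell)$, and $k_0\ge f$.
For $k\ge k_0$ the last expression is at least $ck$, which
proves~\eqref{eq:lower} for $r=3$.
For $r>3$, take the cone over $X$ successively $r-3$ times and apply
Remark~\ref{rem:cone}.
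This completes the proof of Theorem~\ref{mainthm}. \qed

\subsection{Proof of the approximate characterization}

For fixed $y\ge0$ and $z\ge z_0\ge0$, we have
$(\sqrt z-y)^2\ge(\sqrt{z_0}-y)_+^2$.
Hence~\eqref{eq:beta} follows from parts~(i) and~(ii) of
Proposition~\ref{prop:reduction}, and the first inequality in~\eqref{eq:gap}
follows from parts~(i) and~(iii).

For the second inequality in~\eqref{eq:gap}, let $R$ attain the minimum defining
$\Delta_k$. Apply Fan's principle to the coordinate projection onto $R$.
By~\eqref{eq:Dk} and $|T\setminus\rho|\ge t-r$,
\[
s_k\ge\sum_{\rho\in R}d(\rho)
\ge k(t-r)-\sum_{\rho\in R}a_\rho+\sum_{\rho\in R}b_\rho
=D_k-\Delta_k-rk.
\]

If $s_k\ge D_k$, then~\eqref{eq:beta} gives $\sqrt{\beta_k}\le2\sqrt{rk}$,
and~\eqref{eq:gap} gives $\sqrt{\Delta_k}\le\sqrt{rg}$.
Conversely, if $\Delta_k\le rg$, then~\eqref{eq:main} and~\eqref{eq:gap} give
$-rk\le D_k-s_k\le rg+rk$.
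This proves Theorem~\ref{thm:gap}. \qed

\begin{remark}
For graphs, the threshold $\Delta_k\le rg$ in Theorem~\ref{thm:gap} is
asymptotically best possible.
Take the complete $p$-partite graph with all parts of size $q$, where $p\ge2$,
and let $k=p-1$.
Here $g=n=pq$ and $T=V$. The eigenvalue $n$ has multiplicity at least $k$, so
$s_k=D_k=nk$.
On the other hand, $\Delta_k=(p-1)(q-1)$, which is $(1-o(1))g$ as
$p,q\to\infty$.
\end{remark}

\begin{remark}
Theorem~\ref{mainthm} does not determine the best constant $c_r$ for which
$s_k\le D_k+c_rk$ holds for all $r$-dimensional complexes and all $k$.
Theorem~\ref{thm:GMB} gives $c_1=0$, which our argument does not recover.
For $r\ge3$ we have shown that $c\le c_r\le r$, and we do not know whether $c_r$
is bounded as $r\to\infty$.
For $r=2$ we have $0<c_2\le2$, and we do not know whether the largest value of
$s_k-D_k$ grows linearly in $k$.
\end{remark}

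\end{document}
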